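# Pump-up theorems for strong colorings beyond the cofinality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kojman, Rinot and Steprāns proved that for $\chi\le\operatorname{cf}(\lambda)$, the number of colors in $\mathrm{Pr}_1(\lambda^+,\lambda^+,\lambda,\chi)_p$ can be raised to $\lambda^+$. They asked whether the restriction on $\chi$ can be waived. We waive it in ZFC for a class of partitions that includes all partitions with injective fibers, and under $\square(\lambda^+)$ for all partitions. From supercompact cardinals, we construct a model in which the unrestricted theorem fails for every partition with fewer than $\operatorname{cf}(\lambda)$ cells. The answer to their question is therefore independent of ZFC. For $\mathrm{Pr}_0$, we prove the pump-up theorem in ZFC for all $\chi$ and all partitions.

## 1. Introduction

Throughout, $\lambda$ is an infinite cardinal, $\kappa=\lambda^+$ and $\nu=\operatorname{cf}(\lambda)$. A *partition* is a map $p:[\kappa]^2\to\mu$ with $\mu\le\lambda$. For sets of ordinals, $a<b$ means $\sup a<\min b$, and $a(i)$ is the $i$-th element of $a$. We write $[\kappa]^\sigma$ for the family of subsets of $\kappa$ of order type $\sigma$, and $E^\kappa_{\ge\chi}$ for $\{\delta<\kappa:\operatorname{cf}(\delta)\ge\chi\}$.

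The following versions of Shelah's principles were introduced in [CKS]. Each asserts that there is $c:[\kappa]^2\to\theta$ such that the stated condition holds for every $\sigma<\chi$ and every pairwise disjoint $\mathcal A\subseteq[\kappa]^\sigma$ of size $\kappa$.

- $\mathrm{Pr}_1(\kappa,\kappa,\theta,\chi)_p$: for every $\tau:\mu\to\theta$, there are $a<b$ in $\mathcal A$ with $c=\tau\circ p$ on $a\times b$.
- $\mathrm{Pr}_0(\kappa,\kappa,\theta,\chi)_p$: for every matrix $(\tau_{i,j})_{i,j<\sigma}$ of maps $\mu\to\theta$, there are $a<b$ in $\mathcal A$ with $c(a(i),b(j))=\tau_{i,j}(p(a(i),b(j)))$ for all $i,j<\sigma$.

The subscript is omitted when $p$ is constant. We study the equivalence
$$
\mathrm{Pr}_1(\lambda^+,\lambda^+,\lambda,\chi)_p\iff \mathrm{Pr}_1(\lambda^+,\lambda^+,\lambda^+,\chi)_p. \tag{$*$}
$$

### Previous results

Eisworth [E] proved $(*)$ for singular $\lambda$, constant $p$ and $\chi=\operatorname{cf}(\lambda)$. The best general result I know of is the following.

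**Theorem A** (Kojman–Rinot–Steprāns [KRS]). *If $\chi\le\operatorname{cf}(\lambda)$, then $(*)$ holds for every partition $p$.*

Question 5.1 of [KRS] asks whether the restriction $\chi\le\operatorname{cf}(\lambda)$ can be waived. To my knowledge, it has remained open.

For larger $\chi$, there are known situations in which both sides of $(*)$ are false, or both are true.

- Rinot and Zhang [RZ] refuted $\mathrm{Pr}_1(\kappa,\kappa,2,\nu^+)$ when $\lambda$ is a singular limit of strongly compact cardinals. See also Fact 2.1 below.
- For regular $\chi<\lambda$, Rinot proved $\mathrm{Pr}_1(\kappa,\kappa,\kappa,\chi)$ from a nonreflecting stationary subset of $E^\kappa_{\ge\chi}$ [R1], and from $\square(\kappa)$ [R2]. By [CKS, Lemma 9], this extends to partitions with $\mu$ cells, provided that $\kappa^\mu=\kappa$.

### New results

Following [LR], a map $q:[\kappa]^2\to\nu$ is *locally small* if
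$$|\{\alpha<\beta:q(\alpha,\beta)\le i\}|<\lambda\qquad\text{for all }\beta<\kappa,\ i<\nu.$$
Call a partition $p:[\kappa]^2\to\mu$ *fine* if $h\circ p$ is locally small for some $h:\mu\to\nu$.

Suppose $p$ has *injective fibers*, meaning that each map $p(\cdot,\beta)$ is injective. Then $p$ is fine: fix an increasing cofinal sequence of ordinals $\langle\lambda_i:i<\nu\rangle$ in $\lambda$, and let $h(\epsilon)=\min\{i:\epsilon<\lambda_i\}$. Partitions with injective fibers are the hardest ones for a strong coloring to handle, since every partition is refined by one [KRS, Proposition 2.6].

**Theorem 1.** *Let $\lambda$ be any infinite cardinal and let $\chi$ be any cardinal.*

1. *The equivalence $(*)$ holds for every fine partition. In particular, it holds for every partition with injective fibers.*
2. *Let $\operatorname{cf}(\lambda)\le\mu\le\lambda$. If $\mathrm{Pr}_1(\kappa,\kappa,\lambda,\chi)_p$ holds for all $p:[\kappa]^2\to\mu$, then $\mathrm{Pr}_1(\kappa,\kappa,\kappa,\chi)_p$ holds for all such $p$.*

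The next theorem covers arbitrary partitions and assumes no cardinal arithmetic.

**Theorem 2.** *Let $\chi$ be any cardinal. If $\square(\kappa)$ holds, or if $E^\kappa_{\ge\chi}$ has a nonreflecting stationary subset, then $(*)$ holds for every partition.*

Some hypothesis is needed in Theorem 2, and the lower bound on $\mu$ in Theorem 1(2) is optimal.

**Theorem 3.** *Let $\nu$ be an infinite regular cardinal, and let $\langle\lambda_i:i<\nu\rangle$ be an increasing sequence of supercompact cardinals above $\nu$, with supremum $\lambda$. Suppose that the supercompactness of each $\lambda_i$ is indestructible under $\lambda_i$-directed closed forcing.*

*Then there is a forcing extension, preserving $\lambda$, $\lambda^+$ and $\operatorname{cf}(\lambda)=\nu$, in which*
$$\mathrm{Pr}_1(\lambda^+,\lambda^+,\lambda,\chi)_p\ \text{ holds}\qquad\text{and}\qquad \mathrm{Pr}_1(\lambda^+,\lambda^+,\lambda^+,\chi)_p\ \text{ fails}$$
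*for every cardinal $\chi$ with $\nu<\chi<\lambda$ and every partition $p$ with fewer than $\nu$ cells.*

By Laver's theorem [L], in the simultaneous form given in [A], the hypothesis for $\nu=\omega$ can be forced from infinitely many supercompact cardinals. On the other hand, by Jensen's theorem, $L$ satisfies $\square(\lambda^+)$ for every infinite $\lambda$. This settles Question 5.1 of [KRS].

**Corollary.** *Relative to the consistency of infinitely many supercompact cardinals, Theorem A with its restriction on $\chi$ deleted is independent of ZFC.*

Theorem 3 includes constant $p$, so it also shows that Eisworth's theorem is sharp in ZFC. The principle $\mathrm{Pr}_0$ behaves differently.

**Theorem 4.** *For every infinite $\lambda$, every cardinal $\chi$ and every partition $p$,*
$$\mathrm{Pr}_0(\lambda^+,\lambda^+,\lambda,\chi)_p\iff \mathrm{Pr}_0(\lambda^+,\lambda^+,\lambda^+,\chi)_p.$$

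All the positive results use the template of [KRS]: compute a large ordinal $\gamma$ from the given pair, and then apply a surjection $\lambda\to\gamma+1$ to part of the old color. The new idea in Theorems 1 and 4 is to spread a code for $\gamma$ over infinitely many auxiliary pairs, and to let the given coloring write that code.

## 2. Preliminaries

The right-to-left implications in $(*)$ and in Theorem 4 follow by composing with a retraction $\kappa\to\lambda$. Similarly, the principles become weaker when the number of colors or $\chi$ is decreased, or when $p$ is coarsened.

**Fact 2.1** ([RZ, Theorem C(1) and Proposition 2.8]). *If $\lambda$ is regular, then $\mathrm{Pr}_1(\kappa,\kappa,2,\lambda^+)$ fails. If $\lambda$ is singular, then $\mathrm{Pr}_1(\kappa,\kappa,2,\lambda)$ fails.*

By Theorem A and Fact 2.1, in proving $(*)$ we may assume
$$\nu<\chi<\lambda. \tag{1}$$
In particular, $\lambda$ is then singular.

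Call a family of nonempty bounded subsets of $\kappa$ *unbounded* if the minima of its members are unbounded in $\kappa$. We use the following facts freely.

- A pairwise disjoint family of $\kappa$ nonempty bounded sets is unbounded.
- An unbounded family contains a $<$-increasing sequence of length $\kappa$.
- If an unbounded family is split into at most $\lambda$ pieces, then some piece is unbounded.

**Lemma 2.2.** *Suppose that $\omega\le\chi\le\lambda$ and that $c$ witnesses $\mathrm{Pr}_1(\kappa,\kappa,\theta,\chi)_p$. Let $\mathcal A_0,\mathcal A_1$ be unbounded families of sets of size $<\chi$, and let $\tau:\mu\to\theta$. Then there are $a\in\mathcal A_0$ and $b\in\mathcal A_1$ with $a<b$ and $c=\tau\circ p$ on $a\times b$.*

*Proof.* The family $\{a\cup b:a\in\mathcal A_0,\ b\in\mathcal A_1\}$ is unbounded. Hence it contains a $<$-increasing $\kappa$-sequence of sets of a single order type $\sigma<\chi$. Apply the definition to that sequence. ∎

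Fix surjections $e_\gamma:\lambda\to\gamma+1$ for $\gamma<\kappa$. Every $\tau:\mu\to\kappa$ has bounded range. For each $\gamma\ge\sup\operatorname{ran}\tau$, fix $\tau^\gamma:\mu\to\lambda$ such that
$$e_\gamma\circ\tau^\gamma=\tau.$$
We may replace the color set $\lambda$ by any set of that size. When the color set is a product, we write $c=(c_0,c_1)$.

## 3. Proof of Theorem 1

Assume (1).

**Lemma 3.1.** *Let $q:[\kappa]^2\to\nu$ be locally small. There are $\varepsilon<\kappa$ and $y:\kappa\times\nu\to\kappa$ such that $y(\beta,i)\ge\beta$ for all $\beta,i$, and*
$$q(\alpha,y(\beta,i))>i\qquad\text{whenever }\varepsilon\le\alpha<\beta<\kappa\text{ and }i<\nu.$$

*Proof.* Fix $i<\nu$, and put $D(\beta)=\{\alpha<\beta:q(\alpha,\beta)\le i\}$. Since $\lambda$ is singular, there are an infinite regular $\theta<\lambda$ and an unbounded $B\subseteq\kappa$ with $|D(\beta)|<\theta$ for all $\beta\in B$.

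For $\delta<\kappa$ of cofinality $\theta$, let $\beta_\delta=\min(B\setminus\delta)$. Then $D(\beta_\delta)\cap\delta$ is bounded in $\delta$. By Fodor's lemma, there are $\varepsilon_i<\kappa$ and a stationary set $S_i$ with $D(\beta_\delta)\cap\delta\subseteq\varepsilon_i$ for all $\delta\in S_i$.

Given $\beta<\kappa$, choose $\delta\in S_i\setminus\beta$ and put $y(\beta,i)=\beta_\delta$. Finally, let $\varepsilon=\sup_{i<\nu}\varepsilon_i$. ∎

We also need a standard family of eventually different functions.

**Lemma 3.2.** *There are functions $f_\gamma:\nu\to\lambda$, for $\gamma<\kappa$, any two of which agree only on a bounded subset of $\nu$.*

*Proof.* Proceed by recursion on $\gamma$. Write $\gamma$ as an increasing union $\bigcup_{i<\nu}X_i$ with $|X_i|<\lambda$, and choose $f_\gamma(i)\notin\{f_\xi(i):\xi\in X_i\}$. ∎

*Proof of Theorem 1(1).* Let $q=h\circ p$ be locally small. Take $\varepsilon$, $y$ and $\langle f_\gamma:\gamma<\kappa\rangle$ from the two lemmas. Let $c=(c_0,c_1):[\kappa]^2\to\lambda\times\lambda$ witness $\mathrm{Pr}_1(\kappa,\kappa,\lambda,\chi)_p$.

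For $\varepsilon\le\alpha<\beta<\kappa$, say that $(\alpha,\beta)$ *codes* $\gamma$ if
$$c_1(\alpha,y(\beta,i))=f_\gamma\big(q(\alpha,y(\beta,i))\big)\qquad\text{for all }i<\nu.$$
By Lemma 3.1, the arguments of $f_\gamma$ occurring here are unbounded in $\nu$. Hence a pair codes at most one ordinal. Define
$$
c^+(\alpha,\beta)=\begin{cases}e_\gamma(c_0(\alpha,\beta))&\text{if }(\alpha,\beta)\text{ codes }\gamma,\\ 0&\text{if }(\alpha,\beta)\text{ codes no ordinal.}\end{cases}
$$

Let $\mathcal A$ be an unbounded family of sets of size $<\chi$, and let $\tau:\mu\to\kappa$. We may assume that $\min a\ge\varepsilon$ for all $a\in\mathcal A$. Fix $\gamma\ge\sup\operatorname{ran}\tau$, and define $\tau':\mu\to\lambda\times\lambda$ by
$$\tau'(\epsilon)=\big(\tau^\gamma(\epsilon),\,f_\gamma(h(\epsilon))\big).$$
For $a\in\mathcal A$, put
$$a^*=a\cup\{y(\beta,i):\beta\in a,\ i<\nu\}.$$
Then $\min a^*=\min a$. Also $|a^*|<\chi$, because $\nu<\chi$. By Lemma 2.2, there are $a,b\in\mathcal A$ with $a^*<b^*$ and $c=\tau'\circ p$ on $a^*\times b^*$.

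Let $(\alpha,\beta)\in a\times b$. Every pair $(\alpha,y(\beta,i))$ belongs to $a^*\times b^*$, and $c_1=f_\gamma\circ q$ on that set. So $(\alpha,\beta)$ codes $\gamma$, and
$$c^+(\alpha,\beta)=e_\gamma\big(\tau^\gamma(p(\alpha,\beta))\big)=\tau(p(\alpha,\beta)).$$
Thus $c^+$ witnesses $\mathrm{Pr}_1(\kappa,\kappa,\kappa,\chi)_p$. ∎

*Proof of Theorem 1(2).* Partitions with injective fibers exist, so there is a locally small $q:[\kappa]^2\to\nu$. Given $p:[\kappa]^2\to\mu$, the partition $\bar p=(p,q)$ is fine and has at most $\mu\cdot\nu=\mu$ cells. The hypothesis and part (1) give $\mathrm{Pr}_1(\kappa,\kappa,\kappa,\chi)_{\bar p}$. Since $\bar p$ refines $p$, the conclusion follows. ∎

## 4. Proof of Theorem 2

Continue to assume (1). The following definition isolates what is needed for the template of [KRS].

A *$\chi$-decoder* is a family of maps $d_j:[\kappa]^2\to\kappa$, indexed by a set $J$ of size at most $\lambda$, with the following property. For every unbounded family $\mathcal A$ of sets of size $<\chi$ and every $\gamma_0<\kappa$, there are $j\in J$, $\gamma\in[\gamma_0,\kappa)$ and unbounded $\mathcal A_0,\mathcal A_1\subseteq\mathcal A$ such that
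$$d_j[a\times b]=\{\gamma\}\qquad\text{whenever }a\in\mathcal A_0,\ b\in\mathcal A_1,\ a<b.$$

**Lemma 4.1.** *If a $\chi$-decoder exists, then $(*)$ holds for every partition.*

*Proof.* Let $c=(c_0,c_1):[\kappa]^2\to\lambda\times J$ witness the left side of $(*)$. Put
$$c^+(\alpha,\beta)=e_{d_j(\alpha,\beta)}(c_0(\alpha,\beta)),\qquad\text{where }j=c_1(\alpha,\beta).$$
Given $\mathcal A$ and $\tau:\mu\to\kappa$, apply the decoder property with $\gamma_0=\sup\operatorname{ran}\tau$ to obtain $j,\gamma,\mathcal A_0,\mathcal A_1$. Then apply Lemma 2.2 to $\mathcal A_0$, $\mathcal A_1$ and the map $\epsilon\mapsto(\tau^\gamma(\epsilon),j)$. On the resulting set $a\times b$, we have $c^+=e_\gamma\circ\tau^\gamma\circ p=\tau\circ p$. ∎

As in [KRS], the operation $c\mapsto c^+$ in this proof does not depend on $p$.

The next lemma uses Todorcevic's walks [T] and follows the outline of [KRS, Theorem 3.5]. The halting condition used there relies on almost disjoint sets and needs $\chi\le\nu$. We replace it by a condition on order types.

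**Lemma 4.2.** *If $S\subseteq E^\kappa_{\ge\chi}$ is a nonreflecting stationary set, then there is a $\chi$-decoder.*

*Proof.* Let $C_{\eta+1}=\{\eta\}$. For each nonzero limit $\eta<\kappa$, choose a club $C_\eta\subseteq\eta$ of order type $\operatorname{cf}(\eta)$ that has no accumulation point in $S\cap\eta$. For $\alpha<\beta$, the walk from $\beta$ to $\alpha$ is the sequence
$$\beta=\beta_0>\beta_1>\dots>\beta_n=\alpha,\qquad \beta_{k+1}=\min(C_{\beta_k}\setminus\alpha).$$
For $\xi<\rho<\lambda$, let $d_{\xi,\rho}(\alpha,\beta)=C_{\beta_k}(\xi)$, where $k<n$ is least such that
$$\xi<\operatorname{otp}(C_{\beta_k}\cap\alpha)<\rho. \tag{2}$$
If there is no such $k$, let the value be $0$.

Let $\mathcal A$ and $\gamma_0$ be given. For each $\delta\in S$ above $\gamma_0$, choose $a_\delta\in\mathcal A$ with $\min a_\delta>\delta$. Let $W_\delta$ be the set of ordinals greater than $\delta$ that occur on a walk from some $\beta\in a_\delta$ to $\delta$. Then $|W_\delta|<\chi\le\operatorname{cf}(\delta)$, and $C_\eta\cap\delta$ is bounded in $\delta$ for each $\eta\in W_\delta$. Therefore any sufficiently large $\xi_\delta<\operatorname{cf}(\delta)$ satisfies:

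- (i) $C_\delta(\xi_\delta)\ge\gamma_0$, and $C_\eta\cap\delta\subseteq C_\delta(\xi_\delta)$ for all $\eta\in W_\delta$;
- (ii) no $\eta\in W_\delta$ has $\xi_\delta<\operatorname{otp}(C_\eta\cap\delta)<\operatorname{cf}(\delta)$.

Fix such a $\xi_\delta$. By Fodor's lemma, the triple $(\xi_\delta,\operatorname{cf}(\delta),C_\delta(\xi_\delta))$ has a constant value $(\xi,\rho,\gamma)$ on a stationary set. Choose an unbounded subset $X$ of that set such that $a_{\delta'}\subseteq\delta$ whenever $\delta'<\delta$ are in $X$.

Let $\delta'<\delta$ be in $X$, and let $\alpha\in a_{\delta'}$ and $\beta\in a_\delta$. Then $\gamma<\delta'<\alpha<\delta$. By (i), $C_\eta\cap\alpha=C_\eta\cap\delta$ for every $\eta\in W_\delta$. Hence the walk from $\beta$ to $\alpha$ begins with the entire walk from $\beta$ to $\delta$.

By (ii), condition (2) fails at every node before $\delta$. It holds at $\delta$, because $C_\delta(\xi)<\alpha<\delta$ and $\operatorname{otp}(C_\delta)=\rho$. So $d_{\xi,\rho}(\alpha,\beta)=\gamma$, and we may take $\mathcal A_0=\mathcal A_1=\{a_\delta:\delta\in X\}$. ∎

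A *$\theta$-ascent path* through a tree $T$ of height $\kappa$ is a sequence of maps $t_\beta:\theta\to T_\beta$, for $\beta<\kappa$, such that whenever $\delta<\beta$, we have $t_\delta(i)<_Tt_\beta(i)$ for all sufficiently large $i<\theta$. Here $T_\beta$ is level $\beta$ of $T$.

**Lemma 4.3.** *Suppose that $\theta$ is regular, $\chi\le\theta\le\lambda$, and some $\kappa$-Aronszajn tree $T$ has a $\theta$-ascent path. Then there is a $\chi$-decoder.*

*Proof.* Write $x{\restriction}\gamma$ for the node at level $\gamma$ that is $\le_Tx$. For $i<\theta$ and $\alpha<\beta$, let $d_i(\alpha,\beta)$ be the least $\gamma\le\alpha$ with $t_\alpha(i){\restriction}\gamma\ne t_\beta(i){\restriction}\gamma$. If there is none, let it be $0$.

Let $\mathcal A$ and $\gamma_0$ be given. For each $\delta<\kappa$, choose $a_\delta\in\mathcal A$ with $\min a_\delta>\delta$. Since $|a_\delta|<\theta$, there is $i_\delta<\theta$ with $t_\delta(i_\delta)<_Tt_\beta(i_\delta)$ for all $\beta\in a_\delta$. Fix an unbounded $X\subseteq\kappa$ on which $i_\delta$ has a constant value $i$.

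Call $x\in T$ *large* if $X_x=\{\delta\in X:x\le_Tt_\delta(i)\}$ is unbounded. Predecessors of large nodes are large. Since levels have size at most $\lambda$, there is a large node $x$ at level $\gamma_0$, and $x$ has large extensions at every higher level.

As $T$ has no cofinal branch, $x$ has two distinct large extensions $x_0,x_1$ on some level. Let $\gamma$ be least with $x_0{\restriction}\gamma\neq x_1{\restriction}\gamma$, so that $\gamma>\gamma_0$. Then $i$, $\gamma$ and the families $\mathcal A_l=\{a_\delta:\delta\in X_{x_l}\}$, for $l<2$, are as required. ∎

*Proof of Theorem 2.* In the nonreflecting case, apply Lemmas 4.2 and 4.1.

Lambie-Hanson and Lücke [LL, Theorem 1.1] proved that if $\square(\kappa)$ holds, then for every infinite regular $\theta<\kappa$ there is a $\kappa$-Aronszajn tree with a $\theta$-ascent path. Take $\theta=\chi^+<\lambda$, and apply Lemmas 4.3 and 4.1. ∎

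## 5. Proof of Theorem 3

### An obstruction to $\lambda^+$ colors

The recursion in the next lemma adapts the ultrafilter argument of [RZ, Proposition 2.9]. The new point is that when there are $\lambda^+$ colors, saturated ideals can replace the ultrafilters.

**Lemma 5.1.** *Let $\lambda$ be singular, and let $\langle\lambda_i:i<\nu\rangle$ be an increasing sequence of infinite cardinals with supremum $\lambda$. Suppose that for each $i<\nu$ there is a proper $\lambda_i$-complete ideal $I_i$ on $\kappa$ that contains all bounded sets and has no family of $\lambda$ pairwise disjoint positive sets. Then $\mathrm{Pr}_1(\kappa,\kappa,\kappa,\nu^+)$ fails.*

*Proof.* Let $d:[\kappa]^2\to\kappa$. For $i<\nu$ and $\alpha<\kappa$, the set
$$K_i(\alpha)=\big\{\gamma<\kappa:\{\beta>\alpha:d(\alpha,\beta)=\gamma\}\notin I_i\big\}$$
has size $<\lambda$. Let $K_i$ be the set of colors that belong to $K_i(\alpha)$ for all sufficiently large $\alpha$. Any $\lambda$ elements of $K_i$ would lie in a single $K_i(\alpha)$, so $|K_i|<\lambda$.

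Choose $\gamma\in\kappa\setminus\bigcup_{i<\nu}K_i$. Then $A_i=\{\alpha:\gamma\notin K_i(\alpha)\}$ is unbounded in $\kappa$ for every $i<\nu$.

We recursively construct a $<$-increasing sequence of sets
$$a_\delta=\{\alpha_{\delta,i},\beta_{\delta,i}:i<\nu\}\qquad(\delta<\kappa).$$
At stage $\delta$, write $\delta=\bigcup_{i<\nu}D_{\delta,i}$ with $|D_{\delta,i}|<\lambda_i$. Above the supremum of all ordinals chosen at earlier stages, pick $\alpha_{\delta,i}\in A_i$, and pick $\beta_{\delta,i}$ such that
$$d(\alpha_{\delta',i},\beta_{\delta,i})\ne\gamma\qquad\text{for all }\delta'\in D_{\delta,i}.$$
This is possible because the excluded ordinals form a union of fewer than $\lambda_i$ members of $I_i$.

If $\delta'<\delta$, then $\delta'\in D_{\delta,i}$ for some $i$, so $d[a_{\delta'}\times a_\delta]\ne\{\gamma\}$. By Lemma 2.2, $d$ does not witness $\mathrm{Pr}_1(\kappa,\kappa,\kappa,\nu^+)$. ∎

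### The forcing

Let $V$ satisfy the hypothesis of Theorem 3, and let $\kappa=(\lambda^+)^V$. Let $\mathbb Q_i$ consist of the partial functions from $[\kappa]^2$ to $\lambda_i$ of size $<\lambda_i$, ordered by reverse inclusion. Let
$$\mathbb P=\prod_{i<\nu}\mathbb Q_i$$
be the product with full support. Let $G$ be $\mathbb P$-generic, and let $g_i:[\kappa]^2\to\lambda_i$ be the generic function added by $\mathbb Q_i$.

For $i<\nu$, factor $\mathbb P$ as $\mathbb P_{<i}\times\mathbb P_{\ge i}$, and put $M_i=V[G_{\ge i}]$. The forcing $\mathbb P_{\ge i}$ is $\lambda_i$-directed closed. Hence it adds no sequences of ordinals of length $<\lambda_i$, and $\lambda_i$ is supercompact in $M_i$.

Work in $M_i$, and put $\mu_i=\nu+\sup_{j<i}\lambda_j$ and $\theta_i=2^{\mu_i}$. Then $\theta_i<\lambda_i$. Conditions in $\mathbb P_{<i}$ may be viewed as partial functions from $i\times[\kappa]^2$ to $\mu_i$ of size at most $\mu_i$. Two of them are compatible whenever they agree on their common domain. By the $\Delta$-system lemma, $\mathbb P_{<i}$ is $\theta_i^+$-cc in $M_i$. This gives the usual covering property.

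> **(Cov)** If $X,Y\in M_i$ and $f:X\to Y$ belongs to $V[G]$, then $M_i$ contains a sequence $\langle f_\xi:\xi<\theta_i\rangle$ of maps $X\to Y$ such that $f(x)\in\{f_\xi(x):\xi<\theta_i\}$ for all $x\in X$.

Together with the closure of $\mathbb P_{\ge i}$, it yields:

> **(Cov′)** Every set of ordinals of size $<\lambda_i$ in $V[G]$ is contained in a set from $V$ of $V$-cardinality $<\lambda_i$.

It follows that each $\lambda_i$ remains regular, so $\lambda$ remains a cardinal. Its cofinality is still $\nu$, since $\mathbb P$ is $\lambda_0$-closed. Also, $\operatorname{cf}^{V[G]}(\kappa)\ge\lambda_i$ for every $i$. Since $\lambda$ is singular, $\operatorname{cf}^{V[G]}(\kappa)>\lambda$. Thus $\kappa=\lambda^+$ in $V[G]$, and hence in every $M_i$.

**Lemma 5.2.** *In $V[G]$, $\mathrm{Pr}_1(\kappa,\kappa,\kappa,\nu^+)$ fails.*

*Proof.* We verify the hypothesis of Lemma 5.1 by Prikry's classical argument for saturated ideals [P]. Fix $i<\nu$. In $M_i$, the supercompactness of $\lambda_i$ gives a $\lambda_i$-complete ultrafilter $U$ on $\kappa$ containing all co-bounded sets. In $V[G]$, let $I_i$ consist of the subsets of $\kappa$ that are disjoint from some member of $U$. This is a proper ideal containing all bounded sets.

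By (Cov), any fewer than $\lambda_i$ members of $U$ belong to a subfamily of $U$ that lies in $M_i$ and has size $<\lambda_i$ there. Hence $I_i$ is $\lambda_i$-complete.

Let $f:\kappa\to\lambda$ belong to $V[G]$, and take $\langle f_\xi:\xi<\theta_i\rangle$ from (Cov). For each $\xi$, at most one $\gamma$ satisfies $f_\xi^{-1}\{\gamma\}\in U$. So for all but at most $\theta_i$ ordinals $\gamma<\lambda$, the set $\bigcup_{\xi<\theta_i}f_\xi^{-1}\{\gamma\}$, which lies in $M_i$, is not in $U$. For these $\gamma$, we have $f^{-1}\{\gamma\}\in I_i$. Thus there is no family of $\lambda$ pairwise disjoint $I_i$-positive sets. ∎

**Lemma 5.3.** *In $V[G]$, $\mathrm{Pr}_1(\kappa,\kappa,\lambda,\lambda_k)$ holds for every $k<\nu$.*

*Proof.* We use $g_k$ to select one of the later generic colorings:
$$
c(\alpha,\beta)=\begin{cases}g_i(\alpha,\beta)&\text{if }g_k(\alpha,\beta)=i\text{ and }k<i<\nu,\\0&\text{otherwise.}\end{cases}
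$$
Let $\mathcal A$ be an unbounded family of sets of size $<\lambda_k$, and let $\gamma<\lambda$. By (Cov′), we can enlarge each member of $\mathcal A$ to a set from $V$ of size $<\lambda_k$ with the same minimum. So assume $\mathcal A\subseteq V$.

Fix $i$ with $k<i<\nu$ and $\gamma<\lambda_i$. It suffices to find $a<b$ in $\mathcal A$ with
$$g_k[a\times b]=\{i\}\qquad\text{and}\qquad g_i[a\times b]=\{\gamma\}. \tag{3}$$

Work in $M_{i+1}$, where $\lambda_i$ is inaccessible and $\lambda_i^+<\kappa$. Conditions in $\mathbb P_{<i+1}$ are partial functions from $(i+1)\times[\kappa]^2$ to $\lambda_i$ of size $<\lambda_i$. Let $\dot{\mathcal A}$ be a $\mathbb P_{<i+1}$-name for $\mathcal A$. Let $r$ be any condition forcing that $\dot{\mathcal A}$ is an unbounded subfamily of $([\kappa]^{<\lambda_k})^V$. We find an extension of $r$ forcing an instance of (3).

For $\xi<\lambda_i^+$, recursively choose $r_\xi\le r$ and $a_\xi$ such that $r_\xi\Vdash\check a_\xi\in\dot{\mathcal A}$ and the sets $a_\xi$ are $<$-increasing. Choose $u_\xi\subseteq\kappa$ of size $<\lambda_i$ with
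$$a_\xi\subseteq u_\xi\qquad\text{and}\qquad\operatorname{dom}(r_\xi)\subseteq(i+1)\times[u_\xi]^2.$$
Since $\lambda_i^{<\lambda_i}=\lambda_i$, there is a set of $\lambda_i^+$ indices on which:

- the sets $u_\xi$ form a $\Delta$-system, with root $u$;
- the conditions $r_\xi$ have the same restriction to $(i+1)\times[u]^2$;
- every $a_\xi$ is disjoint from $u$.

The last requirement discards at most $|u|$ indices, because the sets $a_\xi$ are pairwise disjoint.

Take two of these indices, $\xi<\eta$. Then $r_\xi\cup r_\eta$ is a condition. Moreover, $a_\xi\cap u_\eta=a_\eta\cap u_\xi=\emptyset$. So this condition assigns no value, in any coordinate, to any pair in $a_\xi\times a_\eta$.

There are fewer than $\lambda_k$ such pairs, and $i<\nu<\lambda_k$. We can therefore extend the condition by giving each of these pairs the value $i$ in coordinate $k$ and the value $\gamma$ in coordinate $i$. The extension forces (3) for $a_\xi,a_\eta$. The lemma follows by genericity. ∎

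*Proof of Theorem 3.* Work in $V[G]$. Let $\nu<\chi<\lambda$, and let $p:[\kappa]^2\to\mu$ with $\mu<\nu$. By Lemma 5.2, $\mathrm{Pr}_1(\kappa,\kappa,\kappa,\chi)_p$ fails.

In $V$, $\lambda$ is a strong limit cardinal of cofinality greater than $\mu$, and $\mathbb P$ adds no $\mu$-sequences of ordinals. Hence $|{}^\mu\lambda|=\lambda$ in $V[G]$. By Lemma 5.3, there is a witness $c:[\kappa]^2\to{}^\mu\lambda$ to $\mathrm{Pr}_1(\kappa,\kappa,\lambda,\chi)$. As in [CKS, Lemma 9], put
$$c'(\alpha,\beta)=c(\alpha,\beta)\big(p(\alpha,\beta)\big).$$
If $c$ has constant value $\tau$ on $a\times b$, then $c'=\tau\circ p$ there. So $c'$ witnesses $\mathrm{Pr}_1(\kappa,\kappa,\lambda,\chi)_p$. ∎

## 6. Proof of Theorem 4

We no longer assume (1). Suppose that $\mathrm{Pr}_0(\kappa,\kappa,\lambda,\chi)_p$ holds. Since $\mathrm{Pr}_0$ implies $\mathrm{Pr}_1$, Fact 2.1 gives $\chi\le\lambda$.

**Lemma 6.1.** *For every infinite cardinal $\rho<\chi$, we have $2^\rho\le\lambda$.*

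*Proof.* Let $d$ witness $\mathrm{Pr}_0(\kappa,\kappa,2,\chi)$. Using ordinal arithmetic, define $g:\rho\to2$ by $g(2\cdot\xi+l)=l$ for $l<2$.

We claim that there is $\delta<\kappa$ such that for every $b\in[\kappa\setminus\delta]^\rho$, some $\alpha<\delta$ satisfies $d(\alpha,b(j))=g(j)$ for all $j<\rho$. Otherwise, choose a counterexample $b_\delta$ for each $\delta$. Restrict to an unbounded set of indices on which $\delta'<\delta$ implies $b_{\delta'}\subseteq\delta$. No pair from this family realizes the pattern $(i,j)\mapsto g(j)$, a contradiction.

Fix such a $\delta$. For $r:\rho\to2$, define $b_r\in[\kappa\setminus\delta]^\rho$ by
$$b_r(2\cdot\xi+l)=\delta+3\cdot\xi+(1-r(\xi)+l)\qquad(\xi<\rho,\ l<2).$$
Let $\alpha_r<\delta$ be given by the claim for $b_r$. Taking $l=r(\xi)$, we get $d(\alpha_r,\delta+3\cdot\xi+1)=r(\xi)$ for all $\xi<\rho$. So $r\mapsto\alpha_r$ is injective. ∎

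Let $c=(c_0,c_1):[\kappa]^2\to\lambda\times\lambda$ witness $\mathrm{Pr}_0(\kappa,\kappa,\lambda,\chi)_p$. In each of the two cases below we first define $c^+$. We then test it against an arbitrary $\sigma<\chi$, an unbounded $\mathcal A\subseteq[\kappa]^\sigma$, and maps $\tau_{i,j}:\mu\to\kappa$ for $i,j<\sigma$. In the verification, $\gamma<\kappa$ is an ordinal bounding the ranges of all the $\tau_{i,j}$.

**Case 1: $\lambda^\theta\le\lambda$ for every cardinal $\theta<\chi$.** This case is a coordinatewise version of [KRS, Proposition 3.2]. Put
$$c^+(\alpha,\beta)=e_{e_\beta(c_1(\alpha,\beta))}(c_0(\alpha,\beta)).$$
For each $b\in\mathcal A$ with $\min b>\gamma$, choose $s_b:\sigma\to\lambda$ with $e_{b(j)}(s_b(j))=\gamma$ for all $j<\sigma$. On an unbounded subfamily, $s_b$ has a constant value $s$. Apply the property of $c$ to that subfamily and the maps
$$\tau'_{i,j}(\epsilon)=(\tau_{i,j}^\gamma(\epsilon),s(j)).$$
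The resulting pair $a<b$ satisfies $c^+(a(i),b(j))=\tau_{i,j}(p(a(i),b(j)))$ for all $i,j<\sigma$.

**Case 2: $\lambda^\theta>\lambda$ for some cardinal $\theta<\chi$.** Then $\theta$ is infinite. Fix a surjection $F:{}^\theta\lambda\to\kappa$ and an injection $\pi:\lambda\times\theta\to\lambda$. The map
$$y(\beta,\xi,k)=\lambda\cdot\beta+\pi(\xi,k)$$
is an injection from $\kappa\times\lambda\times\theta$ to $\kappa$, and $y(\beta,\xi,k)\ge\beta$. Define
$$\Gamma(\alpha,\beta)=F\Big(\big\langle c_0\big(\alpha,\,y(\beta,c_1(\alpha,\beta),k)\big):k<\theta\big\rangle\Big),$$
$$c^+(\alpha,\beta)=e_{\Gamma(\alpha,\beta)}(c_0(\alpha,\beta)).$$

For $a\in\mathcal A$, the sets $y[a\times\{\xi\}\times\theta]$, for $\xi<\lambda$, are pairwise disjoint. Since $|a|<\lambda$, one of them is disjoint from $a$. Passing to an unbounded subfamily, assume that the same $\xi$ works for every $a$. Put
$$a^*=a\cup y[a\times\{\xi\}\times\theta].$$
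Then $\min a^*=\min a$ and $|a^*|\le\rho$, where $\rho=|\sigma|+\theta<\chi$.

Consider the order type of $a^*$, together with the positions in $a^*$ of all the points $a(j)$ and $y(a(j),\xi,k)$. There are at most $2^\rho$ possibilities for these data. By Lemma 6.1, we may assume that they do not depend on $a$. Thus there are $\sigma^*<\chi$ and pairwise distinct ordinals $m(j),m(j,k)<\sigma^*$ such that, for all $a\in\mathcal A$, $j<\sigma$ and $k<\theta$,
$$\operatorname{otp}(a^*)=\sigma^*,\qquad a^*(m(j))=a(j),\qquad a^*(m(j,k))=y(a(j),\xi,k).$$

Choose $s\in{}^\theta\lambda$ with $F(s)=\gamma$. Define a $\sigma^*\times\sigma^*$ matrix of maps $\mu\to\lambda\times\lambda$ by
$$\tau'_{m(i),m(j)}(\epsilon)=(\tau_{i,j}^\gamma(\epsilon),\xi),\qquad \tau'_{m(i),m(j,k)}(\epsilon)=(s(k),0),$$
with all other entries arbitrary. The family $\{a^*:a\in\mathcal A\}$ is unbounded, so $c$ realizes this matrix over $p$ on some pair $a^*<b^*$.

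Let $\alpha=a(i)$ and $\beta=b(j)$. Then $c_1(\alpha,\beta)=\xi$, and $c_0(\alpha,y(\beta,\xi,k))=s(k)$ for every $k<\theta$. Hence $\Gamma(\alpha,\beta)=\gamma$, and
$$c^+(\alpha,\beta)=e_\gamma\big(\tau_{i,j}^\gamma(p(\alpha,\beta))\big)=\tau_{i,j}(p(\alpha,\beta)).$$
This proves Theorem 4. ∎

## 7. Remaining questions

In the model of Theorem 3, $\lambda$ is a limit of weakly inaccessible cardinals and is not a strong limit. I do not know whether $(*)$ can fail for a strong limit $\lambda$, or for $\lambda=\aleph_\omega$.
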